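\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\biboptions{square,comma,numbers}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\C{\mathcal C}
\def\V{\mathcal V}
\def\fh{\mathfrak h}
\def\dom{\operatorname{dom}}
\def\ran{\operatorname{ran}}
\def\SL{{\rm SL}}
\def\DL{{\rm DL}}
\def\comp{{\rm comp}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{frontmatter}
\title{Self-adjoint boundary conditions on hypersurfaces: a short proof from Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Mantile, Posilicano and Sini parametrized all the self-adjoint realizations of a second-order elliptic operator on $\RE^n$ with boundary conditions on a compact hypersurface $\Gamma$, and expressed their resolvents through the free one. We give a short proof of this theorem. It uses the self-adjointness of the free operator, the $H^2$ trace theorem and Green's formula; it needs no result from extension theory or potential theory, and it allows Lipschitz coefficients. As an application, the Kre\u\i n formulae for Dirichlet, Neumann, Robin, $\delta$ and $\delta'$ conditions on an open part $\Sigma\subseteq\Gamma$ are obtained by a single argument, with $\Gamma$ of class $\C^{1,1}$ and without sign conditions.
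\end{abstract}
\end{frontmatter}

\section{Introduction.}

Let $\Omega\subset\RE^n$, $n\ge2$, be a bounded open set of class $\C^{1,1}$ with boundary $\Gamma$, and consider the operator
\begin{equation}\label{A}
Au=\sum_{1\le i,j\le n}\partial_{x_i}(a_{ij}\partial_{x_j}u)-Vu\,.
\end{equation}
We take the matrix $a=[a_{ij}]$ real, symmetric, uniformly positive definite, bounded and Lipschitz, and the potential $V$ real and bounded. Let $S$ be the restriction of $A$ to the functions in $H^2(\RE^n)$ with vanishing Cauchy data on $\Gamma$.

The main theorem of Mantile, Posilicano and Sini \cite[Theorem 4.4]{MPS}, stated for smooth coefficients, describes all the self-adjoint extensions of $S$. They are labelled by a projector $\Pi$ and a self-adjoint operator $\Theta$ on the boundary. Their domains are given by a condition on the jumps of the Cauchy data across $\Gamma$, and their resolvents by a Kre\u\i n formula relative to the free operator.

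The proof in \cite{MPS} has an abstract half and an analytic half. The abstract half rests on \cite{P04,P08}. One bounds an operator-valued function from below, checks that Kre\u\i n's formula defines a pseudo-resolvent, recovers the operator and its domain, and then compares with von Neumann's parametrization to see that no extension is missing. The later versions \cite{CFP,MP} keep the pseudo-resolvent construction and quote the last step. A shorter route to this half goes through boundary triples and self-adjoint linear relations (\cite{DM}, \cite[Chapter 14]{Sch}). The analytic half identifies the abstract boundary values with jumps, by means of the jump relations for layer potentials with densities of negative order.

Here both halves come from one observation, Lemma \ref{key}: Green's formula with a test function in $H^2(\RE^n)$ says that a function in the maximal domain is freely and uniquely determined by its source term and its jumps. The jump relations and Kre\u\i n's formula are immediate from this. That no extension is missing follows from the chain of inclusions \eqref{chain}, and invertibility at non-real points then requires no estimate. Fundamental solutions, pseudo-resolvents, Cayley transforms and the theory of linear relations are not used.

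The ingredients have a long history, and our contribution is the short path through them. The regularized trace, the definition of a boundary operator from a given extension, and the rule that adjoint extensions have adjoint parameters are due to Vishik \cite{V} and Grubb \cite{G68}. Their method is the closest to ours. The direct implication in Lemma \ref{key} is the third Green identity, which is proved by duality in \cite[Chapter 6]{McL} and, abstractly, in \cite[Theorem 4.5]{BDGM}. Layer potentials in the energy space are treated without a fundamental solution in \cite{Bar}. We reprove what we use from these sources.

Section 2 fixes the notation and lists the standard facts we need. Section 3 proves the main theorem, Theorem \ref{main}, and then derives the Schatten-von Neumann estimates of \cite{MPS} from it. Section 4 treats boundary conditions on $\Sigma\subseteq\Gamma$. In \cite[Section 6]{MPS} these are handled by compressing five boundary forms, with $\Gamma$ of class $\C^{2,1}$, $\C^{3,1}$ or $\C^{4,1}$, and with sign conditions in the Robin and $\delta$ cases (see \cite{MP2} for the Laplacian and Lipschitz surfaces). We argue in the opposite direction, as Grubb \cite{G11} does for the mixed problem: the realization is self-adjoint by the usual variational argument, and so its parameter must be self-adjoint too.

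\section{Preliminaries: trace maps and layer operators.}

All scalar products and dualities are written $\la\cdot,\cdot\ra$ and are conjugate-linear in the first entry. We set $\Omega_-:=\Omega$ and $\Omega_+:=\RE^n\backslash\overline\Omega$, denote by $\nu$ the unit normal pointing into $\Omega_+$, and put
$$
\fh:=H^{\frac32}(\Gamma)\oplus H^{\frac12}(\Gamma)\,,\qquad
\fh':=H^{-\frac32}(\Gamma)\oplus H^{-\frac12}(\Gamma)\,.
$$

\subsection{Standard facts.}
The main theorem relies on the following two textbook results.

\smallskip\noindent
(F1) The operator $A$ with domain $H^2(\RE^n)$ is self-adjoint in $L^2(\RE^n)$, and $A\le\|V_{\rm neg}\|_\infty$, where $V_{\rm neg}$ is the negative part of $V$. This is the $H^2$ regularity of weak solutions, \cite[Theorem 8.8]{GT}.

\smallskip\noindent
(F2) Let $\gamma_0^\pm u$ be the trace of $u$ from $\Omega_\pm$, and let $\gamma_1^\pm u:=\nu\cdot\gamma_0^\pm(a\nabla u)$. The map $\tau^\pm:=\gamma_0^\pm\oplus\gamma_1^\pm:H^2(\Omega_\pm)\to\fh$ is bounded and onto, and its kernel is the closure $H^2_0(\Omega_\pm)$ of $\C^\infty_\comp(\Omega_\pm)$. Functions $u,v\in H^2(\Omega_\pm)$ extend to $H^2(\RE^n)$ and satisfy
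\begin{equation}\label{green}
\la Au,v\ra_{L^2(\Omega_\pm)}-\la u,Av\ra_{L^2(\Omega_\pm)}
=\mp\la\gamma_1^\pm u,\gamma_0^\pm v\ra\pm\la\gamma_0^\pm u,\gamma_1^\pm v\ra\,.
\end{equation}
See \cite[Sections 1.4.3, 1.5.1 and 1.5.3]{Gri}. The trace theorem is stated there for $\partial_\nu u$. This makes no difference, because $\gamma_1^\pm u=(\nu\cdot a\nu)\partial_\nu u+t\cdot\nabla_\Gamma\gamma_0^\pm u$, where $t$ and $\nu\cdot a\nu>0$ are Lipschitz.

\subsection{Trace maps.}
On $H^2(\RE^n)$ the maps $\tau^+$ and $\tau^-$ coincide and define a bounded surjection $\tau:H^2(\RE^n)\to\fh$. We set
$$
S:=A|\ker(\tau)=A_-^{\min}\oplus A_+^{\min}\,,\qquad T:=A_-^{\max}\oplus A_+^{\max}\,,
$$
where $A_\pm^{\min}$ and $A_\pm^{\max}$ act as $A$ on $H_0^2(\Omega_\pm)$ and on $\{u\in L^2(\Omega_\pm):Au\in L^2(\Omega_\pm)\}$ respectively. By the definition of $Au$ as a distribution, $S^*=T$.

For $u\in\dom(A_\pm^{\max})$, the left side of \eqref{green} is a bounded functional of $v\in H^2(\Omega_\pm)$ which vanishes on $H^2_0(\Omega_\pm)$. Hence it is a bounded functional of $\tau^\pm v\in\fh$. As in \cite{LM}, formula \eqref{green} therefore defines $\gamma_1^\pm u\in H^{-\frac32}(\Gamma)$ and $\gamma_0^\pm u\in H^{-\frac12}(\Gamma)$, continuously in the graph norm. On $\dom(T)$ we put
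$$
\gamma_i:=\tfrac12(\gamma_i^++\gamma_i^-)\,,\qquad[\gamma_i]:=\gamma_i^+-\gamma_i^-\,,\qquad
\jmath u:=(-[\gamma_1]u)\oplus[\gamma_0]u\in\fh'\,.
$$
The jump $\jmath$ vanishes on $H^2(\RE^n)$. The sum of the two formulae \eqref{green} is
\begin{equation}\label{G}
\la Tu,v\ra-\la u,Av\ra=\la\jmath u,\tau v\ra\,,\qquad u\in\dom(T)\,,\ v\in H^2(\RE^n)\,.
\end{equation}

\begin{remark}
These traces are the ones called $\hat\gamma_i^\pm$ in \cite{MPS}, since a graph-continuous extension from $H^2(\Omega_\pm)$ is unique. Indeed, let $A_\pm:=A|H^2(\Omega_\pm)$. The extension by zero of any $w\in\dom(A_\pm^*)$ lies in $\dom(A^*)=H^2(\RE^n)$, so $\tau^\pm w=0$. Thus $A_\pm^*\subseteq A_\pm^{\min}$, and the closure of $A_\pm$ is $A_\pm^{\max}$.
\end{remark}

\subsection{Layer operators and boundary parameters.}
For $z\in\rho(A)$ let $R_z:=(-A+z)^{-1}$. As in \cite{MPS}, the bounded operator $G_z:\fh'\to L^2(\RE^n)$ and its two components, the single and double layer operators, are defined by
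\begin{equation}\label{Gz}
\la G_z\phi,g\ra=\la\phi,\tau R_{\bar z}\,g\ra\quad\text{for all }g\in L^2(\RE^n)\,,\qquad
G_z(\phi_1\oplus\phi_2)=\SL_z\phi_1+\DL_z\phi_2\,.
\end{equation}
We use nothing about them beyond this definition. We fix $\lambda_\circ>\|V_{\rm neg}\|_\infty$ and omit the subscript $z$ when $z=\lambda_\circ$.

Let $\Pi$ be an orthogonal projector in $\fh$ and $\Pi'$ its dual. Then $\ran(\Pi')$ is the annihilator of $\ker(\Pi)$ and the dual space of $\ran(\Pi)$, and every closed subspace of $\fh'$ is of this form. By a \emph{couple} $(\Pi,\Theta)$ we mean such a projector together with any linear map $\Theta:\dom(\Theta)\subseteq\ran(\Pi')\to\ran(\Pi)$. If $\Theta$ is densely defined, its dual $\Theta'$ acts between the same spaces: $\Theta'\psi=\eta$ means that $\la\Theta\phi,\psi\ra=\la\phi,\eta\ra$ for all $\phi\in\dom(\Theta)$. One calls $\Theta$ self-adjoint if $\Theta=\Theta'$.

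\section{Self-adjoint realizations and their resolvents.}

\begin{lemma}\label{key}
Let $z\in\rho(A)$, $u,f\in L^2(\RE^n)$ and $\phi\in\fh'$. Then
$$
u\in\dom(T)\,,\quad(-T+z)u=f\,,\quad\jmath u=\phi\qquad\iff\qquad u=R_zf+G_z\phi\,.
$$
\end{lemma}
\begin{proof}
Both sides are equivalent to
\begin{equation}\label{weak}
\la u,(-A+\bar z)v\ra=\la f,v\ra+\la\phi,\tau v\ra\qquad\text{for all }v\in H^2(\RE^n)\,.
\end{equation}
For the right side, write $v=R_{\bar z}\,g$ and use \eqref{Gz}. The left side implies \eqref{weak} by \eqref{G}. Conversely, \eqref{weak} with $v\in\ker(\tau)$ gives $u\in\dom(T)$ and $(-T+z)u=f$. Comparison with \eqref{G} then gives $\jmath u=\phi$, because $\tau$ is onto.
\end{proof}

In particular, $u-G\jmath u=R(-T+\lambda_\circ)u$ belongs to $H^2(\RE^n)$ for every $u\in\dom(T)$. So we can define
$$
\tau_\circ u:=\tau(u-G\jmath u)=\tau\big(u+\SL[\gamma_1]u-\DL[\gamma_0]u\big)\,.
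$$
The case $u=G_z\phi$ shows that $M_z:=\tau(G-G_z)=(z-\lambda_\circ)\tau RG_z$ is a bounded operator from $\fh'$ to $\fh$, and that
\begin{equation}\label{data}
\jmath(v+G_z\phi)=\phi\,,\qquad\tau_\circ(v+G_z\phi)=\tau v-M_z\phi\,,\qquad v\in H^2(\RE^n)\,,\ \phi\in\fh'\,.
\end{equation}
Hence $(\jmath,\tau_\circ)$ maps $\dom(T)$ onto $\fh'\times\fh$. Finally, write $u,w\in\dom(T)$ as $u=Rf+G\jmath u$ and $w=Rg+G\jmath w$. Since $R$ is symmetric, \eqref{Gz} gives
\begin{equation}\label{G2}
\la Tu,w\ra-\la u,Tw\ra=\la u,g\ra-\la f,w\ra=\la\jmath u,\tau_\circ w\ra-\la\tau_\circ u,\jmath w\ra\,.
\end{equation}
Any couple $(\Pi,\Theta)$ defines an extension of $S$ by
$$
A_{\Pi,\Theta}:=T|\dom(A_{\Pi,\Theta})\,,\qquad
\dom(A_{\Pi,\Theta}):=\{u\in\dom(T):\jmath u\in\dom(\Theta)\,,\ \Pi\tau_\circ u=\Theta\jmath u\}\,.
$$
These are the operators of \cite[Theorem 4.4]{MPS}, and that theorem is contained in the next one.

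\begin{theorem}\label{main}
The operator $A_{\Pi,\Theta}$ is self-adjoint if and only if $\Theta$ is self-adjoint. Every self-adjoint extension of $A_-^{\min}\oplus A_+^{\min}$ equals $A_{\Pi,\Theta}$ for exactly one couple $(\Pi,\Theta)$. For such a couple, the set
$$
Z_{\Pi,\Theta}:=\{z\in\rho(A):\Theta+\Pi M_z\Pi'\ \text{has a bounded inverse}\ \ran(\Pi)\to\ran(\Pi')\}
$$
equals $\rho(A)\cap\rho(A_{\Pi,\Theta})$, and so contains $\CO\backslash\RE$. For $z\in Z_{\Pi,\Theta}$,
\begin{equation}\label{krein}
(-A_{\Pi,\Theta}+z)^{-1}=R_z+G_z\Pi'(\Theta+\Pi M_z\Pi')^{-1}\Pi\tau R_z\,.
\end{equation}
\end{theorem}

\begin{proof}
Since $(\jmath,\tau_\circ)$ is onto, for any couple we have
\begin{equation}\label{set}
\{(\jmath u,\tau_\circ u):u\in\dom(A_{\Pi,\Theta})\}=\{(\phi,\Theta\phi+\eta):\phi\in\dom(\Theta)\,,\ \eta\in\ker(\Pi)\}\,.
\end{equation}
This set determines $\ker(\Pi)$ (take $\phi=0$) and then $\Theta$. So distinct couples give distinct operators.

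\emph{The adjoint.} Let $\Theta$ be densely defined. We have $A_{\Pi,\Theta}^*\subseteq S^*=T$. By \eqref{G2} and \eqref{set}, a function $w\in\dom(T)$ lies in $\dom(A_{\Pi,\Theta}^*)$ if and only if
$$
\la\phi,\Pi\tau_\circ w\ra=\la\Theta\phi+\eta,\jmath w\ra\qquad\text{for all }\phi\in\dom(\Theta)\,,\ \eta\in\ker(\Pi)\,.
$$
For $\phi=0$ this says that $\jmath w\in\ran(\Pi')$. For $\eta=0$ it then says that $\Theta'\jmath w=\Pi\tau_\circ w$. Thus $A_{\Pi,\Theta}^*=A_{\Pi,\Theta'}$, and $A_{\Pi,\Theta}$ is self-adjoint whenever $\Theta$ is.

\emph{All the extensions.} Let $B\supseteq S$ be self-adjoint, so that $B\subseteq T$. Choose $\Pi$ so that $\ran(\Pi')$ is the closure of $\jmath(\dom(B))$. By \eqref{G2},
$$
\la\Pi\tau_\circ u,\jmath w\ra=\la\jmath u,\Pi\tau_\circ w\ra\,,\qquad u,w\in\dom(B)\,.
$$
In particular $\jmath u=0$ forces $\Pi\tau_\circ u=0$. So $\Theta\jmath u:=\Pi\tau_\circ u$ defines an operator on $\jmath(\dom(B))$, and the same identity says that $\Theta\subseteq\Theta'$. Therefore
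\begin{equation}\label{chain}
B\subseteq A_{\Pi,\Theta}\subseteq A_{\Pi,\Theta'}=A_{\Pi,\Theta}^*\subseteq B^*=B\,.
\end{equation}
All these operators coincide, so $B=A_{\Pi,\Theta}$ and $\Theta=\Theta'$. As no other couple gives $B$, this also proves the ``only if'' statement.

\emph{The resolvent.} Let $z\in\rho(A)$ and $f\in L^2(\RE^n)$. By Lemma \ref{key} and \eqref{data}, the formula $u=R_zf+G_z\phi$ is a bijection between the solutions $u$ of $(-A_{\Pi,\Theta}+z)u=f$ and the solutions $\phi\in\dom(\Theta)$ of
$$
(\Theta+\Pi M_z\Pi')\phi=\Pi\tau R_zf\,.
$$
As $f$ varies, the right side fills $\ran(\Pi)$. Hence $-A_{\Pi,\Theta}+z$ is bijective if and only if $\Theta+\Pi M_z\Pi'$ is, and then \eqref{krein} holds. When $\Theta$ is self-adjoint both operators are closed, so their inverses are bounded.
\end{proof}

\begin{remark}
Let $A$ be any self-adjoint operator with a real point $\lambda_\circ\in\rho(A)$, and let $\tau$ be a graph-continuous map with dense kernel from $\dom(A)$ onto a Hilbert space. Put $T:=(A|\ker(\tau))^*$ and take \eqref{G} as the definition of $\jmath$. The proofs above apply unchanged and give the abstract result \cite[Theorem 2.1]{MPS}.
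\end{remark}

The proof of the main theorem is now complete; the rest of the paper draws consequences from it.

For $s\ge2$ the next statement is \cite[Theorems 4.11 and 4.12]{MPS}, and we count singular values as is done there and in \cite{BLL}. Let $\fh_t:=H^{\frac32+t}(\Gamma)\oplus H^{\frac12+t}(\Gamma)$. We norm the Sobolev spaces by the powers of $\Lambda:=(1-\Delta_\Gamma)^{\frac12}$. Then $J:=\Lambda^3\oplus\Lambda$ is the duality map $\fh\to\fh'$, and $\tilde\Theta:=\Theta J$ is an operator in $\ran(\Pi)$.

\begin{theorem}\label{schatten}
Let $\Gamma$ be smooth, $a_{ij},V\in\C_b^\infty(\RE^n)$, $\Theta$ self-adjoint and $s>0$. Suppose that either $\dom(\Theta)\subseteq H^{s-\frac32}(\Gamma)\oplus H^{s-\frac12}(\Gamma)$ or $\dom(|\tilde\Theta|^{\frac12})\subseteq\fh_{s/2}$. Then, for every integer $k\ge1$ and every $z\in\rho(A)\cap\rho(A_{\Pi,\Theta})$,
$$
(-A_{\Pi,\Theta}+z)^{-k}-R_z^k\in{\mathfrak S}_{\frac{n-1}{r},\infty}\,,\qquad r:=\min\{2(k-1)+s,\,ks\}\,.
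$$
\end{theorem}
\begin{proof}
Say that a bounded operator has order $t\ge0$ if its $\ell$-th singular value is $O(\ell^{-t/(n-1)})$. Orders add under composition, and we must show that the difference has order $r$. A bounded operator into $\fh$ with range in $\fh_t$ has order $t$, by the closed graph theorem and Weyl's law for $\Lambda$. So $\tau R_z^{m+1}$ has order $2m$ by elliptic regularity, and so does $R_z^mG_z=(\tau R_{\bar z}^{m+1})'$.

Under either hypothesis $(1+|\tilde\Theta|)^{-1}$ has order $s$; in the second case it is the square of an operator of order $s/2$. Let $Q_z:=\Theta+\Pi M_z\Pi'$. The operator $(1+|\tilde\Theta|)J^{-1}Q_z^{-1}$ is closed and everywhere defined, hence bounded, so $Q_z^{-1}$ has order $s$ too. Now expand the $k$-th power of \eqref{krein}. Each term other than $R_z^k$ contains $Q_z^{-1}$ some number $j$ of times, $1\le j\le k$, and has order $js+2(k-j)\ge r$.
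\end{proof}

\section{Applications: the standard boundary conditions on $\Sigma\subseteq\Gamma$.}

We return to the hypotheses of the Introduction. Let $\Sigma\subseteq\Gamma$ be relatively open with Lipschitz boundary; the case $\Sigma=\Gamma$ is allowed. We write $H^s(\Sigma)$ for the space of restrictions to $\Sigma$, and $H^s_{\overline\Sigma}(\Gamma)$ for the elements of $H^s(\Gamma)$ supported in $\overline\Sigma$. On $H^1(\RE^n\backslash\Gamma):=H^1(\Omega_-)\oplus H^1(\Omega_+)$ we consider the form
$$
F(u,v):=\int_{\RE^n\backslash\Gamma}(a\nabla\bar u\cdot\nabla v+V\bar uv)\,dx\,.
$$
Two further standard facts are needed; see \cite[Chapter 3, Lemma 4.3 and Theorem 4.4]{McL}.

\smallskip\noindent
(F3) For $|s|\le\frac32$, each of the spaces $H^{-s}_{\overline\Sigma}(\Gamma)$ and $\{\psi\in H^s(\Gamma):\psi|\Sigma=0\}$ is the annihilator of the other.

\smallskip\noindent
(F4) The map $(\gamma_0,[\gamma_0])$ is bounded from $H^1(\RE^n\backslash\Gamma)$ onto $H^{\frac12}(\Gamma)^2$ and compact into $L^2(\Gamma)^2$, and the kernel of $[\gamma_0]$ is $H^1(\RE^n)$. If $u\in\dom(T)\cap H^1(\RE^n\backslash\Gamma)$, then $\gamma_0^\pm u$ are the usual traces, $\gamma_1^\pm u\in H^{-\frac12}(\Gamma)$, and
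\begin{equation}\label{G1}
-\la Tu,v\ra=F(u,v)+\la[\gamma_1]u,\gamma_0v\ra+\la\gamma_1u,[\gamma_0]v\ra\,,\qquad v\in H^1(\RE^n\backslash\Gamma)\,.
\end{equation}

The next lemma is the variational construction of layer potentials (compare \cite{Bar}).

\begin{lemma}\label{H1}
If $u\in\dom(T)$ and $\jmath u\in H^{-\frac12}(\Gamma)\oplus H^{\frac12}(\Gamma)$, then $u\in H^1(\RE^n\backslash\Gamma)$.
\end{lemma}
\begin{proof}
Let $\jmath u=\phi_1\oplus\phi_2$ and choose $w\in H^1(\RE^n\backslash\Gamma)$ with $[\gamma_0]w=\phi_2$. By the Riesz theorem we can add to $w$ an element of $H^1(\RE^n)$ so that
$$
F(w,v)+\lambda_\circ\la w,v\ra=\la\phi_1,\gamma_0v\ra\qquad\text{for all }v\in H^1(\RE^n)\,.
$$
For $v\in H^2(\RE^n)$, formula \eqref{G1} applied to the pair $(v,w)$ turns this into $\la w,(-A+\lambda_\circ)v\ra=\la\jmath u,\tau v\ra$. So $w=G\jmath u$, and $u-w\in H^2(\RE^n)$.
\end{proof}

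Let $\alpha,\beta,b_\pm$ be real functions on $\Sigma$, and put $[b]:=b_+-b_-$ and $\la b\ra:=\frac12(b_++b_-)$. We assume only that $\alpha$, $1/\alpha$, $1/\beta$, $b_\pm$ and $1/[b]$ belong to $L^\infty(\Sigma)$. Each of the five models is described by a space $X$ of admissible jumps, a coordinate projection $P$ and a matrix $C$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
&X&P&C\\ \hline
\text{Dirichlet}&H^{-\frac12}_{\overline\Sigma}(\Gamma)\oplus0&1\oplus0&0\\
\text{Neumann}&0\oplus H^{\frac12}_{\overline\Sigma}(\Gamma)&0\oplus1&0\\
\text{Robin}&L^2_{\overline\Sigma}(\Gamma)\oplus H^{\frac12}_{\overline\Sigma}(\Gamma)&1\oplus1&
\frac1{[b]}\left[\begin{smallmatrix}1&\la b\ra\\ \la b\ra&b_+b_-\end{smallmatrix}\right]\\
\delta&L^2_{\overline\Sigma}(\Gamma)\oplus0&1\oplus0&(1/\alpha)\oplus0\\
\delta'&0\oplus H^{\frac12}_{\overline\Sigma}(\Gamma)&0\oplus1&0\oplus(-1/\beta)
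\end{array}
$$
We extend $\tau$ to $\dom(T)$ by the mean values, $\tau u:=\gamma_0u\oplus\gamma_1u$, and define
$$
A_\Sigma:=T|\{u\in\dom(T):\jmath u\in X\,,\ (P\tau u)|\Sigma+C(\jmath u|\Sigma)=0\}\,.
$$
The corresponding boundary spaces and operators are
$$
\fh_\Sigma:=P\big(H^{\frac32}(\Sigma)\oplus H^{\frac12}(\Sigma)\big)\,,\qquad
\fh_\Sigma':=P\big(H^{-\frac32}_{\overline\Sigma}(\Gamma)\oplus H^{-\frac12}_{\overline\Sigma}(\Gamma)\big)\,,
$$
$$
L_z\phi:=C(\phi|\Sigma)+(P\tau G_z\phi)|\Sigma\quad(\phi\in X)\,,\qquad
\Theta_\Sigma:=L_{\lambda_\circ}|\{\phi\in X:L_{\lambda_\circ}\phi\in\fh_\Sigma\}\,.
$$
The five operators $\Theta_\Sigma$ are those constructed in \cite[Theorems 6.1, 6.7, 6.13, 6.19 and 6.25]{MPS}. In the $\delta$ case we have written the domain in the form obtained in the proof given there.

\begin{theorem}\label{screen}
In each of the five cases, $A_\Sigma$ and $\Theta_\Sigma:\dom(\Theta_\Sigma)\subseteq\fh_\Sigma'\to\fh_\Sigma$ are self-adjoint. For $z\in\rho(A)\cap\rho(A_\Sigma)$, the map $L_z:\dom(\Theta_\Sigma)\to\fh_\Sigma$ is bijective and
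$$
(-A_\Sigma+z)^{-1}f=R_zf-G_zL_z^{-1}\big((P\tau R_zf)|\Sigma\big)\,.
$$
\end{theorem}
\begin{proof}
Let $\Pi$ be the orthogonal projector with kernel $\{\eta\in\fh:(P\eta)|\Sigma=0\}$. We identify $\ran(\Pi)$ with $\fh_\Sigma$ through $\Pi\eta\mapsto(P\eta)|\Sigma$. By (F3), $\ran(\Pi')=\fh_\Sigma'\supseteq X$. Since $\tau u=\tau_\circ u+\tau G\jmath u$, the conditions defining $A_\Sigma$ read $\jmath u\in X$ and $\Pi\tau_\circ u=-L_{\lambda_\circ}\jmath u$. Thus
$$
A_\Sigma=A_{\Pi,-\Theta_\Sigma}\,,\qquad-\Theta_\Sigma+\Pi M_z\Pi'=-L_z|\dom(\Theta_\Sigma)\,.
$$
By Theorem \ref{main}, every assertion follows once $A_\Sigma$ is known to be self-adjoint.

Let $\V$ be a closed subspace of $H^1(\RE^n\backslash\Gamma)$ containing $\C^\infty_\comp(\RE^n\backslash\Gamma)$, and let $q$ be a Hermitian form bounded by the $L^2(\Gamma)$ norms of the traces $\gamma_0^\pm$. By the compactness in (F4), $|q(u,u)|\le\epsilon\|u\|_{H^1}^2+c_\epsilon\|u\|_{L^2}^2$ for every $\epsilon>0$. So $F+q$ is closed and semibounded on $\V$, and it is the form of a self-adjoint operator $-B$. Testing with $\C^\infty_\comp(\RE^n\backslash\Gamma)$ gives $B\subseteq T$. By \eqref{G1}, $\dom(B)$ consists of the functions $u\in\dom(T)\cap\V$ such that
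\begin{equation}\label{nat}
\la[\gamma_1]u,\gamma_0v\ra+\la\gamma_1u,[\gamma_0]v\ra=q(u,v)\qquad\text{for all }v\in\V\,.
\end{equation}
By Lemma \ref{H1}, $\dom(A_\Sigma)$ is also contained in $H^1(\RE^n\backslash\Gamma)$. To obtain $B=A_\Sigma$ it therefore suffices to choose $\V$ and $q$ so that the boundary conditions agree. We read them off \eqref{nat} by (F3) and (F4), recalling that $\partial\Sigma$ has surface measure zero.

\smallskip
\emph{Dirichlet boundary conditions.} Take $\V=\{u\in H^1(\RE^n):(\gamma_0u)|\Sigma=0\}$ and $q=0$. Then \eqref{nat} says that $[\gamma_1]u\in H^{-\frac12}_{\overline\Sigma}(\Gamma)$.

\smallskip
\emph{Neumann boundary conditions.} Take $\V=\V_\Sigma:=\{u\in H^1(\RE^n\backslash\Gamma):[\gamma_0]u\in H^{\frac12}_{\overline\Sigma}(\Gamma)\}$ and $q=0$. Then \eqref{nat} says that $[\gamma_1]u=0$ and $(\gamma_1u)|\Sigma=0$.

\smallskip
\emph{Robin boundary conditions.} Take $\V=\V_\Sigma$ and $q(u,v)=\int_\Sigma(b_+\overline{\gamma_0^+u}\,\gamma_0^+v-b_-\overline{\gamma_0^-u}\,\gamma_0^-v)$. Since $\gamma_0^\pm=\gamma_0\pm\frac12[\gamma_0]$, condition \eqref{nat} says that $[\gamma_1]u\in L^2_{\overline\Sigma}(\Gamma)$ and that, on $\Sigma$,
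$$
[\gamma_1]u=[b]\gamma_0u+\la b\ra[\gamma_0]u\,,\qquad\gamma_1u=\la b\ra\gamma_0u+\tfrac14[b][\gamma_0]u\,.
$$
These equations are equivalent to $\gamma_1^\pm u=b_\pm\gamma_0^\pm u$. Solved for $\gamma_0u$ and $\gamma_1u$, they become $\tau u=-C\jmath u$, because $\la b\ra^2-\frac14[b]^2=b_+b_-$.

\smallskip
\emph{$\delta$-interactions.} Take $\V=H^1(\RE^n)$ and $q(u,v)=\int_\Sigma\alpha\,\overline{\gamma_0u}\,\gamma_0v$. Then \eqref{nat} says that $[\gamma_1]u\in L^2_{\overline\Sigma}(\Gamma)$ and that $[\gamma_1]u=\alpha\gamma_0u$ on $\Sigma$.

\smallskip
\emph{$\delta'$-interactions.} Take $\V=\V_\Sigma$ and $q(u,v)=\int_\Sigma\beta^{-1}\,\overline{[\gamma_0]u}\,[\gamma_0]v$. Then \eqref{nat} says that $[\gamma_1]u=0$ and that $\gamma_1u=\beta^{-1}[\gamma_0]u$ on $\Sigma$.

\smallskip
In each case these conditions, together with $u\in\V$, are those defining $A_\Sigma$.
\end{proof}

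\begin{remark}
Let $\Gamma$ be smooth and $a_{ij},V\in\C^\infty_b(\RE^n)$. Since $X\subseteq H^{-\frac12}(\Gamma)\oplus H^{\frac12}(\Gamma)$, Theorem \ref{schatten} applies with $s=1$, and $(-A_\Sigma+z)^{-k}-R_z^k$ is of trace class for $k\ge n$. Both operators are semibounded, so the wave operators for the pair $(A_\Sigma,A)$ exist and are complete by the Birman-Kato criterion \cite[Chapter X, Theorem 4.8]{K}.
\end{remark}

\end{document}
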